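\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\BDiff}{\mathit{BDiff}}
\newcommand{\FDiff}{\overline{\mathit{BDiff}}}

\begin{document}

\title[Diagonalisation of tautological classes]{A short proof of the diagonalisation theorem for tautological classes of definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia showed that the tautological classes of a smooth, closed, simply-connected, definite $4$-manifold split into contributions from copies of $\CP^2$. We give a short proof. The constraints coming from Seiberg--Witten theory are read off from the four roots of one quartic polynomial, and the formulas for even and odd powers of the Euler class both follow from one factorisation of a cubic. We also recover the tautological rings of $\CP^2$ and $\CP^2\#\CP^2$ and the universal linear relations.
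\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological classes}

Fix a smooth, closed, simply-connected, positive definite $4$-manifold $X$ with $n=b_2(X)\ge1$. By a \emph{family} we mean a bundle $\pi:E\to B$ with fibre $X$ and structure group $\Diff(X)$ over a CW complex. Its vertical tangent bundle $T$ is oriented, since no diffeomorphism can reverse the sign of the intersection form. Write $p_1$ and $e$ for the Pontryagin and Euler classes of $T$, and $\int$ for integration over the fibres. The \emph{tautological classes} of the family are
\[
\kappa_{p_1^ae^b}=\int p_1^ae^b\in H^{4(a+b-1)}(B;\Q).
\]
Those of the universal family generate the \emph{tautological ring} $R^*(X)\subseteq H^*(\BDiff(X);\Q)$.

Randal-Williams \cite{rw} studied such rings using trace identities, the families signature theorem and torus actions. Baraglia \cite{bar} added gauge theory, and computed all the tautological classes of $X$ by a families analogue of Donaldson's diagonalisation theorem. Berglund \cite{ber} later shortened the step from Baraglia's formulas for $p_1$ and $e$ to the ring $R^*(\CP^2)$, taking those formulas as given. A counterpart of the theorem for actions of cyclic groups of prime order appears in \cite{bar3}. We know of no proof of the diagonalisation theorem other than the original one, and the purpose of this paper is to give a simpler one.

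\subsection{Main results}

All five theorems below are due to Baraglia \cite[\S1.2]{bar}, whose results we cite by their numbers in the arXiv version. No result of that paper is used in our proofs. The central statement is Theorem \ref{thm:diag}. We begin with its best known consequences, for which the rings $R^*(X,*)$ and $R^*(X,D^4)$ are defined in \S\ref{sec:small}.

\begin{theorem}\label{thm:rings}
The following are polynomial rings on the generators shown:
\begin{itemize}
\item[(1)] $R^*(\CP^2)=\Q[\kappa_{p_1^2},\kappa_{p_1^4}]$, $\;R^*(\CP^2,*)=\Q[p_1,e]$ and $R^*(\CP^2,D^4)=\Q$.
\item[(2)] $R^*(\CP^2\#\CP^2)=\Q[\kappa_{p_1^2},\kappa_{p_1^3}]$.
\end{itemize}
\end{theorem}

The general answer is expressed through the polynomials
\[
\phi_{a,b}(x,y)=\frac1{2\pi i}\oint\frac{(3z^2+2x)^a(3z^2-x)^b}{z^3-xz-y}\,dz\in\Z[x,y],
\]
where the integral is over a large circle. Equivalently, $\phi_{a,b}$ is the coefficient of $z^2$ in the remainder of the numerator on division by the denominator.

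\begin{theorem}\label{thm:one}
Suppose that $n=1$ and that $E\to B$ has trivial monodromy on $H^2(X;\Z)$. For suitable $B_1\in H^4(B;\Q)$ and $C_1\in H^6(B;\Q)$ we have
\[
H^*(E;\Q)=H^*(B;\Q)[x_1]/(x_1^3-B_1x_1-C_1),
\]
\[
e=3x_1^2-B_1,\qquad p_1=3x_1^2+2B_1,\qquad \kappa_{p_1^ae^b}=\phi_{a,b}(B_1,C_1).
\]
\end{theorem}

By Donaldson's theorem \cite{don}, $H^2(X;\Z)$ has an orthonormal basis $\xi_1,\dots,\xi_n$. Such a basis is called a \emph{framing}. The group $W_n=S_n\ltimes\Z_2^n$ of signed permutations acts simply transitively on the framings, and we write $\theta_k\in W_n$ for the element changing the sign of $\xi_k$. The framings of the fibres of the universal family form a principal $W_n$-bundle $\FDiff(X)\to\BDiff(X)$. By transfer, $H^*(\BDiff(X);\Q)$ is the ring of $W_n$-invariants in $H^*(\FDiff(X);\Q)$.

\begin{theorem}\label{thm:inv}
Suppose that $n\ge2$. There are classes $D_{ij}\in H^2(\FDiff(X);\Q)$, indexed by pairs $i\ne j$, such that:
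\begin{itemize}
\item[(1)] $\sigma(D_{ij})=D_{\sigma(i)\sigma(j)}$ for $\sigma\in S_n$, and $\theta_k(D_{ij})=(-1)^{\delta_{jk}}D_{ij}$.
\item[(2)] The invariant subring $I^*(X)$ of the algebra they generate satisfies
\[
R^*(X)\subseteq I^*(X)\subseteq H^*(\BDiff(X);\Q).
\]
Thus every tautological class is a $W_n$-invariant polynomial in the $D_{ij}$.
\end{itemize}
\end{theorem}

To write these polynomials down, put $I_1=\sum D_{ij}^2$ and $I_2=\sum D_{ik}D_{jk}$, summed over ordered pairs and ordered triples of distinct indices, and
\begin{equation}\label{eq:BC}
B_i=\frac32\sum_{j\ne i}D_{ij}^2-\frac{(n-5)I_1+2I_2}{2n(n-1)},\qquad
C_i=\frac1{n-1}\sum_{j\ne i}\bigl(D_{ji}^3-B_iD_{ji}\bigr).
\end{equation}

\begin{theorem}[Diagonalisation theorem]\label{thm:diag}
Suppose that $n\ge2$. For all $a,b\ge0$ and any index $i$,
\begin{align}
\kappa_{p_1^ae^{2b}}&=\sum_{j=1}^n\phi_{a,2b}(B_j,C_j),\label{eq:even}\\
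\kappa_{p_1^ae^{2b+1}}&=\sum_{j=1}^n\phi_{a,2b+1}(B_j,C_j)-2\sum_{j\ne i}(3D_{ij}^2+2B_j)^a(3D_{ij}^2-B_j)^{2b}.\label{eq:odd}
\end{align}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{bar}, the coefficient of $I_2$ in $B_i$ is printed as $-1/(n-1)$. This is a misprint: Proposition 4.7 and Lemma 5.10 of that paper give $-1/(n(n-1))$, in agreement with \eqref{eq:BC}.
\end{remark}

\begin{theorem}\label{thm:lin}
For $d\ge1$, the rational solutions $(c_0,\dots,c_{\lfloor d/2\rfloor})$ of $\sum_kc_k\phi_{d-2k,2k}=0$ form a vector space of dimension at least $\lfloor d/2\rfloor-\lfloor(d-1)/3\rfloor$. Every solution gives a relation $\sum_kc_k\kappa_{p_1^{d-2k}e^{2k}}=0$ in $R^*(X)$, for $X$ definite of either sign.
\end{theorem}

\subsection{Idea behind the proof}

We keep Baraglia's gauge-theoretic input, namely the vanishing of Chern classes of Dirac indices of ranks $0$ and $1$. We also keep his normalised lifts $x_i$ of the $\xi_i$ and the statement of his first integration formula. The original argument then works out a multiplication table for $H^*(E;\Q)$, derives four families of associativity equations, expands $e^2$ by a long calculation, and proves a second integration formula for odd powers of $e$. We need none of these steps. Two observations replace them.

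First, single out one index $i$ and shift the other $x_j$ to make them orthogonal to $1,x_i,x_i^2$. Let the coefficient $t$ of $x_i$ in a characteristic class vary. The degree $4$ part of the families index is then a quartic in $t$ which vanishes at $\pm1$ and $\pm3$. It is therefore a multiple of $(t^2-1)(t^2-9)$, and the constraints of degree $4$ are obtained by comparing two coefficients.

Second, the integration formula writes a fibre integral as a sum of $n$ residues, the $j$-th taken at the roots of a cubic $q_j$. Each choice of $i$ gives a quadratic expression for $e$. Comparing two such expressions shows that $e$ enters the $j$-th residue as $q_j'$, except that for $j\ne i$ its sign is reversed at the root $D_{ij}$. Even powers of $e$ do not see this sign, and odd powers acquire the last term of \eqref{eq:odd}.

\subsection{Outline of paper}

The basis and the formula for $e$ are set up in \S\ref{sec:fam}. The gauge theory is confined to \S\ref{sec:bf}, and its consequences for the cup product are drawn in \S\ref{sec:ring}. Theorems \ref{thm:one}, \ref{thm:inv} and \ref{thm:diag} are proved in \S\ref{sec:taut}. The applications occupy \S\ref{sec:small} and \S\ref{sec:lin}.

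\section{Framed families}\label{sec:fam}

Let $\pi:E\to B$ be a family with a continuously varying framing of its fibres, such as the universal family over $\FDiff(X)$. We may treat the components of $B$ separately, so assume that $B$ is connected. Cohomology has rational coefficients unless others are shown, and $R$ denotes the commutative ring $H^{\mathrm{ev}}(B)$.

As $X$ is simply-connected and the monodromy is trivial, the Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:serre}
0\to H^2(B;G)\to H^2(E;G)\to H^2(X;G)\to H^3(B;G)\xrightarrow{\pi^*}H^3(E;G)
\end{equation}
for any coefficient group $G$. Rationally $\pi^*$ is injective, because $\int e\,\pi^*u=(n+2)u$, and we omit it from the notation. Hence $\xi_i$ extends to a class $x_i\in H^2(E)$, unique up to adding $u\in H^2(B)$. Since $\int(x_i+u)^3=\int x_i^3+3u$, exactly one extension satisfies
\[
\int x_i^3=0,
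\]
and we choose it. For $j\ne i$ define
\begin{gather*}
D_{ij}=\int x_i^2x_j,\qquad B_i=\int x_i^4,\qquad C_i=\int x_i^5,\\
y_{ij}=x_j-D_{ij},\qquad q_i(z)=z^3-B_iz-C_i\in R[z].
\end{gather*}
These definitions commute with pullback. We show in \S\ref{sec:taut} that they agree with \eqref{eq:BC} when $n\ge2$. From the intersection form and the definition of $D_{ij}$ we get
\begin{equation}\label{eq:orth}
\int y_{ij}=\int x_iy_{ij}=\int x_i^2y_{ij}=0,\qquad\int y_{ij}y_{ik}=\delta_{jk}.
\end{equation}

\begin{lemma}\label{lem:basis}
Fix $i$. The classes $1,\,x_i,\,x_i^2,\,y_{ij}$ $(j\ne i)$ are a basis of $H^*(E)$ over $H^*(B)$. The dual basis for the pairing $\int uv$ is $x_i^2-B_i,\,x_i,\,1,\,y_{ij}$, and
\begin{equation}\label{eq:euler}
e=q_i'(x_i)+\sum_{j\ne i}y_{ij}^2.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the Leray--Hirsch theorem. The second follows from \eqref{eq:orth} and the values $0,0,1,0,B_i$ of $\int x_i^m$ for $m=0,\dots,4$.

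For the third we use the standard description of $e$ by dual bases $b_k,b_k^\vee$ (compare \cite[Lemma 2.3]{rw} and \cite{pri}). The Thom class of the diagonal gives a class $\Delta\in H^4(E\times_BE)$ which restricts to $e$ on the diagonal and satisfies $(\mathrm{pr}_1)_*(\Delta\cdot\mathrm{pr}_2^*u)=u$. By Leray--Hirsch we can write $\Delta=\sum_k\mathrm{pr}_1^*a_k\cdot\mathrm{pr}_2^*b_k^\vee$, and taking $u=b_k$ gives $a_k=b_k$. So $e=\sum_kb_kb_k^\vee=3x_i^2-B_i+\sum_{j\ne i}y_{ij}^2$.
\end{proof}

In particular, a class which pairs to zero with this basis is zero.

\section{Constraints from Bauer--Furuta theory}\label{sec:bf}

The only fact we quote from Seiberg--Witten theory is that the monopole map has a finite-dimensional approximation in families. See \cite[Theorem 2.6]{bafu}, \cite{szy} and \cite[\S2]{bako}, or the summary in \cite[\S2]{bar1}.

\begin{theorem}\label{thm:bf}
Consider a smooth bundle of closed, oriented $4$-manifolds with $b_1=b_+=0$ over a closed manifold $B$, with a spin$^c$-structure on its vertical tangent bundle. There exist trivial bundles $V=\mathbb{C}^m$ and $U=\mathbb{R}^l$, a complex vector bundle $V'$ such that $V-V'\in K^0(B)$ is the families index of the Dirac operator, and an $S^1$-equivariant map over $B$
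\[
f:(V\oplus U)^+\to(V'\oplus U)^+
\]
which preserves the sections at infinity and is the identity on $U^+$. Here $+$ denotes fibrewise one-point compactification, and $S^1$ acts by scalars on $V,V'$ and trivially on $U$.
\end{theorem}

The next proposition is essentially \cite[Theorems 3.4 and 3.5]{bar}. The Thom class argument in its proof is that of \cite[\S3]{bar1}.

\begin{proposition}\label{prop:index}
Let $c\in H^2(E)$ restrict to $\sum k_j\xi_j$ on the fibre, with every $k_j$ an odd integer. Suppose that $d=(\sum k_j^2-n)/8$ equals $0$ or $1$. Then for some $u\in H^2(B)$,
\[
\int\exp(c/2)\hat A(T)=d\exp(u).
\]
\end{proposition}

\begin{proof}
We may take $u$ to be the degree $2$ part of the left side, so the claim is an identity in $H^*(B)$ which is natural under pullback. Rational classes are detected by maps from closed manifolds \cite{tho}, and a family over a closed manifold can be given a smooth structure (\cite{muwo}, \cite[\S4.2]{bako}). So assume that the family is smooth and $B$ is closed and connected.

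Let $Z\to E$ be the oriented $S^2$-bundle of complex structures on $T$ compatible with a metric and the orientation. The fibres of $Z\to E$ and $E\to B$ have non-zero Euler characteristic, so $H^*(B)\to H^*(Z)$ is injective. After pulling the family back to $Z$, we may therefore assume that it has a section $s$ for which $s^*T$ is a complex bundle. By \eqref{eq:serre}, $s^*$ and restriction to the fibre now give isomorphisms
\[
H^2(E;G)\cong H^2(B;G)\oplus H^2(X;G).
\]
The integral class $c'$ corresponding to $(c_1(s^*T),\sum k_j\xi_j)$ reduces mod $2$ to $w_2(T)$, as one sees on each summand. It is thus the first Chern class of a spin$^c$-structure on $T$. By the families index theorem \cite{as}, the Dirac index $\mathcal D\in K^0(B)$ has
\[
\mathrm{ch}(\mathcal D)=\int\exp(c'/2)\hat A(T),
\]
and in particular has rank $d$.

Apply Theorem \ref{thm:bf} with the orientation of the fibres reversed. This changes the sign of the index, so $V'-\mathbb{C}^m=\mathcal D$. The equivariant Thom classes satisfy $f^*\tau_{V'\oplus U}=\beta\,\tau_{V\oplus U}$ for some $\beta\in H^*_{S^1}(B)=H^*(B)[h]$. Restricting to $U^+$ gives a relation between the equivariant Euler classes of $V'$ and $V$:
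\[
\sum_{k=0}^{m+d}c_k(\mathcal D)h^{m+d-k}=\beta h^m.
\]
Hence $c_k(\mathcal D)=0$ for $k>d$. So $\mathcal D$ has the rank and the Chern classes of the zero bundle or of a line bundle, and $\mathrm{ch}(\mathcal D)=d\exp(c_1(\mathcal D))$. Finally $c-c'\in H^2(B)$, so replacing $c'$ by $c$ multiplies the integral by $\exp((c-c')/2)$.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $w_i=p_1-3\sum_{j\ne i}y_{ij}^2$. For distinct indices $i,j,k$,
\[
\int x_iy_{ij}y_{ik}=0,\qquad\int x_iw_i=0,\qquad\int x_i^3y_{ij}=0,\qquad\int x_i^2w_i=5B_i.
\]
\end{proposition}

\begin{proof}
Fix $i$, choose signs $\epsilon_j$ for $j\ne i$, and put $y=\sum_{j\ne i}\epsilon_jy_{ij}$ and $w=p_1-3y^2$. Let $F_r(t)\in H^{2r}(B)[t]$ be the component of degree $2r$ of
\[
F(t)=\int\exp\Bigl(\frac{tx_i+y}2\Bigr)\hat A(T),\qquad \hat A(T)=1-\frac{p_1}{24}+\cdots.
\]
Proposition \ref{prop:index} says that $F(\pm1)=0$ and $F(\pm3)=\exp(F_1(\pm3))$.

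Since $\int x_i^3=\int x_i^2y=0$, we have
\[
48F_1(t)=\int\bigl((tx_i+y)^3-p_1(tx_i+y)\bigr)=-t\int x_iw+\text{constant}.
\]
This vanishes at $\pm1$, so it vanishes identically, and $F(\pm3)=1$. Therefore
\begin{align*}
384F_2(t)&=\int\bigl((tx_i+y)^4-2p_1(tx_i+y)^2\bigr)+\text{constant}\\
&=B_it^4+4t^3\int x_i^3y-2t^2\int x_i^2w+\text{lower powers of }t
\end{align*}
vanishes at $\pm1$ and $\pm3$. It must equal $B_i(t^2-1)(t^2-9)=B_i(t^4-10t^2+9)$. Altogether,
\[
\int x_iw=0,\qquad\int x_i^3y=0,\qquad\int x_i^2w=5B_i
\]
for every choice of signs. Now $w=w_i-6\sum_{j<k}\epsilon_j\epsilon_ky_{ij}y_{ik}$, and $1$, $\epsilon_j$, $\epsilon_j\epsilon_k$ $(j<k)$ are linearly independent functions of the signs. Comparing their coefficients gives the result.
\end{proof}

\section{Relations in the cohomology ring}\label{sec:ring}

\begin{proposition}\label{prop:rel}
The following hold in $H^*(E)$.
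\begin{itemize}
\item[(1)] $q_i(x_i)=0$.
\item[(2)] $y_{ij}y_{ji}=0$ for $i\ne j$. Equivalently, $x_iy_{ij}=D_{ji}y_{ij}$.
\item[(3)] $p_1=3\sum_jx_j^2+\mu$, where $\mu=2B_i-3\sum_{j\ne i}D_{ij}^2$ for every $i$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we pair with the basis of Lemma \ref{lem:basis} for the index $i$. By \eqref{eq:orth} and Proposition \ref{prop:roots}, $y_{ij}$ is orthogonal to $1,x_i,x_i^2,x_i^3$.

(1) It follows that $q_i(x_i)$ is orthogonal to each $y_{ij}$. It is orthogonal to $1,x_i,x_i^2$ by the normalisation of $x_i$ and the definitions of $B_i$ and $C_i$.

(2) It also follows that $y_{ij}y_{ji}=y_{ij}(x_i-D_{ji})$ is orthogonal to $1,x_i,x_i^2$. For $k\ne i,j$ it is orthogonal to $y_{ik}$, because $\int x_iy_{ij}y_{ik}=\int y_{ij}y_{ik}=0$. Lastly $\int y_{ij}^2y_{ji}=0$, because $y_{ij}^2$ is a quadratic in $x_j$ and $y_{ji}$ is orthogonal to $1,x_j,x_j^2$.

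(3) Put $\mu=p_1-3\sum_jx_j^2$. The signature theorem gives $\int\mu=0$. Substituting $x_j=y_{ij}+D_{ij}$, we find
\[
\mu=w_i-3x_i^2-6\sum_{j\ne i}D_{ij}y_{ij}-3\sum_{j\ne i}D_{ij}^2.
\]
By Proposition \ref{prop:roots}, $\int x_i\mu=0$ and $\int x_i^2\mu=2B_i-3\sum_{j\ne i}D_{ij}^2$, for every $i$. Thus $\mu$ is orthogonal to $1,x_1,\dots,x_n$, and its expansion in the basis reduces to $\mu=\int x_i^2\mu$.
\end{proof}

\section{Tautological classes}\label{sec:taut}

For $g\in R[z]$ write $\langle g\rangle_j=\int g(x_j)$. This is zero on multiples of $q_j$, by Proposition \ref{prop:rel}(1), and on polynomials of degree at most $2$ it is the coefficient of $z^2$. The description of $\phi_{a,b}$ by remainders therefore gives
\begin{equation}\label{eq:phi}
\bigl\langle(3z^2+2B_j)^a(q_j')^b\bigr\rangle_j=\phi_{a,b}(B_j,C_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A family with trivial monodromy can be framed. The presentation of $H^*(E)$ and the formulas for $e$ and $p_1$ are the case $n=1$ of Lemma \ref{lem:basis} and Proposition \ref{prop:rel}. The formula for $\kappa_{p_1^ae^b}$ is then \eqref{eq:phi}.
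\end{proof}

For general $n$, let $\rho_j:R[t_1,\dots,t_n]\to R[z]$ be the $R$-algebra homomorphism with
\[
\rho_j(t_j)=z,\qquad\rho_j(t_k)=D_{jk}\quad(k\ne j).
\]
We abbreviate $f(x_1,\dots,x_n)$ to $f(x)$. The following formula is \cite[Proposition 5.1]{bar}, with a shorter proof.

\begin{proposition}\label{prop:int}
For all $f\in R[t_1,\dots,t_n]$ we have $\int f(x)=\sum_j\langle\rho_j(f)\rangle_j$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by the polynomials $g_{jk}=(t_j-D_{kj})(t_k-D_{jk})$ with $j\ne k$. We claim that both sides vanish on $J$. By Proposition \ref{prop:rel}(2) we have $g_{jk}(x)=0$, and clearly $\rho_j(g_{jk})=\rho_k(g_{jk})=0$. For $i\ne j,k$, put $\alpha=D_{ij}-D_{kj}$ and $\beta=D_{ik}-D_{jk}$, so that $\rho_i(g_{jk})=\alpha\beta$. By \eqref{eq:orth} and $x_iy_{ij}=D_{ji}y_{ij}$,
\[
0=\int x_i^2g_{jk}(x)=\int x_i^2(y_{ij}+\alpha)(y_{ik}+\beta)=D_{ji}^2\int y_{ij}y_{ik}+\alpha\beta=\alpha\beta.
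\]
This proves the claim.

A monomial involving two different variables is congruent modulo $J$ to a polynomial of smaller degree. So it suffices to treat $f=t_k^m$ with $m\ge0$. In that case the $k$-th summand is $\int x_k^m$, and the others are fibre integrals of elements of $R$, hence zero.
\end{proof}

Now define
\[
P=3\sum_kt_k^2+\mu,\qquad Q_i=q_i'(t_i)+\sum_{k\ne i}(t_k-D_{ik})^2.
\]
Proposition \ref{prop:rel}(3) and \eqref{eq:euler} give, for all $i$,
\begin{equation}\label{eq:lifts}
P(x)=p_1,\qquad\rho_i(P)=3z^2+2B_i,\qquad Q_i(x)=e,\qquad\rho_i(Q_i)=q_i'.
\end{equation}
It remains to find $\rho_j(Q_i)$ for $j\ne i$.

\begin{lemma}\label{lem:flip}
For $j\ne i$ there is a monic quadratic $r\in R[z]$ such that
\[
q_j=(z-D_{ij})\,r\qquad\text{and}\qquad\rho_j(Q_i)=q_j'-2r.
\]
\end{lemma}

\begin{proof}
Let $K=(Q_j-Q_i)/2$. Then $K(x)=0$, and $K$ equals $t_j^2-t_i^2$ plus terms of degree at most $1$. So $r=\rho_j(K)$ is a monic quadratic, and $\rho_j(Q_i)=q_j'-2r$.

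Apply Proposition \ref{prop:int} to $f=t_j^m(t_j-D_{ij})K$. We have $f(x)=0$ and $\rho_i(f)=0$. For $k\ne i,j$ the polynomial $\rho_k(f)$ has degree at most $1$ and contributes nothing. Hence $\langle z^m(z-D_{ij})r\rangle_j=0$ for all $m\ge0$. The polynomial $g=(z-D_{ij})r-q_j$ thus has degree at most $2$ and satisfies $\langle z^mg\rangle_j=0$. Taking $m=0,1,2$ in turn shows that $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Fix $i$. By Proposition \ref{prop:int} and \eqref{eq:lifts},
\[
\kappa_{p_1^ae^m}=\sum_j\bigl\langle(3z^2+2B_j)^a\rho_j(Q_i)^m\bigr\rangle_j.
\]
The term $j=i$ is $\phi_{a,m}(B_i,C_i)$ by \eqref{eq:phi}. For $j\ne i$ take $r$ as in Lemma \ref{lem:flip}. Since $q_j'-r=(z-D_{ij})r'$, we have
\[
\rho_j(Q_i)^2=(q_j')^2-4r(q_j'-r)=(q_j')^2-4q_jr'\equiv(q_j')^2\pmod{q_j}.
\]
Put $g=(3z^2+2B_j)^a(q_j')^{2b}$. For $m=2b$ the $j$-th term is then $\langle g\rangle_j=\phi_{a,2b}(B_j,C_j)$. For $m=2b+1$ it is
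\[
\langle gq_j'\rangle_j-2\langle gr\rangle_j=\phi_{a,2b+1}(B_j,C_j)-2g(D_{ij}),
\]
because $gr\equiv g(D_{ij})r\pmod{q_j}$ and $\langle r\rangle_j=1$. Summing over $j$ proves \eqref{eq:even} and \eqref{eq:odd}.

We still have to check that $B_i$ and $C_i$ are given by \eqref{eq:BC}. Lemma \ref{lem:flip} shows that $q_i(D_{ji})=0$ for all $j\ne i$, and averaging over $j$ gives the formula for $C_i$. Next evaluate $\rho_j(Q_i)=q_j'-2r$ at $z=D_{ij}$, where $r$ and $q_j'$ take the same value. The result is
\[
3D_{ji}^2-B_i+\sum_{k\ne i,j}(D_{jk}-D_{ik})^2=B_j-3D_{ij}^2.
\]
Summing over the ordered pairs $i\ne j$ gives $(n-1)\sum B_i=(n+1)I_1-I_2$. On the other hand $2\sum B_i=3I_1+n\mu$ by Proposition \ref{prop:rel}(3). Hence
\[
n(n-1)\mu=(5-n)I_1-2I_2,
\]
and $B_i=\frac32\sum_{j\ne i}D_{ij}^2+\frac12\mu$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take $B=\FDiff(X)$. The $x_i$ are determined by the framing, so $W_n$ permutes them and changes their signs just as it does the $\xi_i$. Part (1) follows, since $D_{ij}=\int x_i^2x_j$. Invariant classes descend to $\BDiff(X)$. Every tautological class is invariant, and is a polynomial in the $D_{ij}$ by Theorem \ref{thm:diag}. Averaging over $W_n$ makes the polynomial itself invariant. This proves (2).
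\end{proof}

\section{$\CP^2$ and $\CP^2\#\CP^2$}\label{sec:small}

Give $z,x,y$ the degrees $2,4,6$. Then $\phi_{a,b}(x,y)$ is homogeneous of degree $4(a+b-1)$, so it lies in $\Z[x,y^2]$. The coefficients of $z^2$ in the remainders of $z^4,z^6,z^8$ modulo $z^3-xz-y$ are $x$, $x^2$ and $x^3+y^2$. Consequently
\begin{equation}\label{eq:values}
\phi_{2,0}=21x,\qquad\phi_{3,0}=117x^2,\qquad\phi_{4,0}=609x^3+81y^2.
\end{equation}

The classifying space of the diffeomorphisms fixing a point of $X$ is the total space of the universal family. The ring $R^*(X,*)$ is the subring of its rational cohomology generated by $p_1$, $e$ and the tautological classes. The ring $R^*(X,D^4)$ is generated by the tautological classes on the classifying space of the diffeomorphisms fixing a disc pointwise.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
(1) By Theorem \ref{thm:one} and \eqref{eq:values}, $R^*(\CP^2)$ is generated by $B_1$ and $C_1^2$, or equivalently by $\kappa_{p_1^2}$ and $\kappa_{p_1^4}$. For the projectivised universal bundle over $BSU(3)$ we have $B_1=-c_2$ and $C_1=-c_3$. So the generators are algebraically independent.

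On the total space of the universal framed family,
\[
3B_1=p_1-e,\qquad3x_1^2=e+B_1,\qquad C_1^2=x_1^2(x_1^2-B_1)^2.
\]
Hence $p_1$ and $e$ generate $R^*(\CP^2,*)$. The group $U(2)$ acts on $\CP^2$ with a fixed point whose tangent space is the standard representation. The classes $p_1$ and $e$ thus pull back to the algebraically independent classes $c_1^2-2c_2$ and $c_2$ on $BU(2)$. When a disc is fixed, the tangent bundle at its centre is trivial, so $p_1$ and $e$ pull back to zero. So does every tautological class of positive degree.

(2) For $n=2$, formula \eqref{eq:BC} reads
\[
4B_1=9D_{12}^2+3D_{21}^2,\qquad4B_2=3D_{12}^2+9D_{21}^2.
\]
The $W_2$-invariant polynomials in $D_{12},D_{21}$ are the symmetric polynomials in $D_{12}^2,D_{21}^2$, that is, the symmetric polynomials in $B_1,B_2$. They are generated by
\[
\kappa_{p_1^2}=21(B_1+B_2)\qquad\text{and}\qquad\kappa_{p_1^3}=117(B_1^2+B_2^2).
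\]
By Theorem \ref{thm:inv} these two classes generate $R^*(\CP^2\#\CP^2)$. To see that they are algebraically independent, it is enough to find a family in which $D_{12}$ and $D_{21}$ are.

We use the example of \cite[\S7]{bar} and a fixed point argument in the style of \cite{rw}. Let $L,M$ be the standard characters of the torus $T^2$, with Chern classes $l,m$. The tangent representations of $\mathbb P(\mathbb C\oplus L\oplus M)$ and $\mathbb P(\mathbb C\oplus L\oplus M^*)$ at $[1:0:0]$ are isomorphic by an orientation-reversing map. The equivariant connected sum at these points is an action on $\CP^2\#\CP^2$, which gives a framed family over $BT^2$. The fixed point $[0:1:0]$ of the first summand gives a section $s$, and
\[
s^*p_1=l^2+(m-l)^2,\qquad s^*e=l(l-m)
\]
are algebraically independent in $\Q[l,m]$. Let $A\subseteq\Q[l,m]$ be the subalgebra generated by $D_{12}$ and $D_{21}$; it contains $B_i$, $C_i$ and $\mu$. Each $s^*x_i$ is a root of $q_i$, so is integral over $A$. By \eqref{eq:lifts}, so are $s^*p_1$ and $s^*e$. Hence $A$ has transcendence degree $2$, as required.
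\end{proof}

\section{Linear relations}\label{sec:lin}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We repeat the dimension count of \cite[\S8]{bar}. By homogeneity, the $\lfloor d/2\rfloor+1$ polynomials $\phi_{d-2k,2k}$ lie in the span of the $\lfloor(d-1)/3\rfloor+1$ monomials $x^{d-1-3l}y^{2l}$. This gives the bound on the dimension. For positive definite $X$, any relation among these polynomials passes to the tautological classes by \eqref{eq:even}, or by Theorem \ref{thm:one} when $n=1$. Reversing the orientation of $X$ multiplies every $\kappa_{p_1^ae^{2b}}$ by $-1$, which settles the negative definite case.
\end{proof}

\end{document}
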